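\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}\newcommand{\cQ}{\mathcal Q}\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}\newcommand{\cE}{\mathcal E}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cU}{\mathcal U}
\newcommand{\qe}{q_{\rm ec}}\newcommand{\qp}{q_{\rm pert}}
\newcommand{\se}{\sigma_{\rm ess}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title[Convergence rate of RBM+PT]{On the convergence rate of reduced basis
methods coupled with perturbation theory}
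\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an eigenvalue problem depending on one parameter, projected on the
first Taylor coefficients of its eigenvectors. We extend the error bounds of
Garrigue and Stamm from small parameters to the whole Riemann surface of the
eigenmode, with a rate given by the Green function of this surface. This rate is
exact for the hydrogen atom and for a class of separable interactions. For
ground states, we prove their conjecture that the method has a strictly better
geometric rate than perturbation theory when the perturbation is relatively
compact, and we show that it can fail otherwise. Finally, for almost every
smooth periodic potential, the convergence is geometric and not faster.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Error bounds for projected eigenvalue problems}

The reduced basis method (RBM) replaces a self-adjoint operator $H$ by its
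compression to a subspace $\cP\cH$. Let $\Gamma$ and $\Lambda$ be the exact and
reduced density matrices of a cluster of eigenvalues. Garrigue and Stamm
\cite[Theorem 3.1]{GS} proved that $\Gamma-\Lambda$ is a linear expression in
$\cP^\perp\Gamma$, up to a remainder quadratic in $\Gamma-\Lambda$. This controls
the error once it is known to be small. Related estimates are in
\cite{BO,Kn,Sa,SZ}.

\subsection{The coupling with perturbation theory}

Let $H(\lambda)$ have an eigenvector $\phi(\lambda)=\sum_n\lambda^n\phi^n$.
Perturbation theory (PT) truncates this series, whereas RBM+PT, or eigenvector
continuation, projects on $\Span(\phi^0,\dots,\phi^\ell)$. From their theorem,
Garrigue and Stamm deduce that for small $\lambda$ the reduced eigenvector
$\psi_\ell(\lambda)$ satisfies
\begin{equation}\label{eq:GS}
\big|\,\|\phi(\lambda)-\psi_\ell(\lambda)\|-\xi^{\rm ec}_\ell|\lambda|^{\ell+1}\big|
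\le c\,(b|\lambda|)^{\ell+2},
\end{equation}
and similarly for clusters \cite[Corollaries 5.1 and 5.3]{GS}. On numerical
grounds they conjecture \cite[Section 6.2.3]{GS} that the errors of RBM+PT and PT
behave like $(\qe|\lambda|)^\ell$ and $(\qp|\lambda|)^\ell$, with $\qe<\qp$.

Stamm and Zeng \cite{SZ} extended the local order $\ell+1$ to matrices depending
on several parameters. Frame et al.\ \cite{Fr} observed, by re-expanding the
series, that the Taylor coefficients still approximate the eigenvector outside
the disc of convergence. The speed of convergence is discussed in \cite{SL,Du}.
For spaces of snapshots, geometric upper bounds in terms of Bernstein ellipses
are proved in \cite{SK,HN}.

We obtain the following results.
\begin{itemize}
\item The smallness of $\lambda$ can be dropped. At every point $p$ of the
Riemann surface of the eigenmode, the distance to the reduced space is at most
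$e^{-\ell g(p)+o(\ell)}$, where $g>0$ is the Green function. Below the essential
spectrum the Ritz approximation inherits this rate, whatever the degeneracies
(Theorem~\ref{thm:global}).
\item For simple ground states, the conjectured inequality $\qe<\qp$ holds for
all relatively compact perturbations with $\qp>0$ (Theorem~\ref{thm:acc}). It can
fail without compactness (Section~\ref{sec:ex}).
\item The rate $e^{-g}$ cannot be improved (Theorem~\ref{thm:exact} and
Section~\ref{sec:ex}).
\item For the periodic Schr\"odinger operators on which the conjecture was made,
$\qe>0$ holds almost surely (Theorem~\ref{thm:per}), though not always.
\end{itemize}

The upper bound is an application of the Schwarz--Lindel\"of principle, which also
underlies the conformal resummation of scalar series, see \cite{CD}. The last
result is the hardest. It uses H\"ormander's estimate with a Green function as
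weight, as in \cite{BZ}, and passes from one example to almost all potentials by
subharmonicity, as in \cite{He,Ch}.

\subsection{Organization of the document}
\begin{itemize}
\item Sections~\ref{sec:def} and~\ref{sec:gen} concern a general reduced space.
\item Section~\ref{sec:defPT} introduces the Riemann surface,
Section~\ref{sec:main} states the main results, and Section~\ref{sec:ex} treats
three solvable examples.
\item Sections~\ref{sec:p1} to~\ref{sec:p4} contain the proofs.
\end{itemize}

\section{Definitions and assumptions for a general reduced space}\label{sec:def}

Let $\cH$ be a separable complex Hilbert space, and $A$ a self-adjoint operator
with bounded inverse. The energy space is $\cQ:=D(A)$, with norm
$\|u\|_e:=\|Au\|$. For $\delta\in\{0,1\}$ we put $\|u\|_{e,\delta}:=\|A^\delta u\|$
and write $\dist_\delta$ for the associated distance. The Hilbert--Schmidt norm
is $\|\cdot\|_2$.

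Hamiltonians are bounded Hermitian forms on $\cQ$, seen as maps $\cQ\to\cQ^*$. We
call $H$ \emph{coercive} if $H+a$ defines an equivalent norm on $\cQ$ for some
$a\in\R$. It then defines a self-adjoint operator bounded from below.

The reduced space $\cV\subset\cQ$ is finite-dimensional, $\cP$ is the orthogonal
projector of $\cH$ onto it, and $\cP^\perp:=1-\cP$. The compression of $H$ to
$\cV$ has Ritz values $\cE_1\le\cE_2\le\cdots$ and orthonormal Ritz vectors
$\psi_j$. Given a set $I$ of indices and a real $E\notin\{\cE_j\}_{j\notin I}$, let
\[
\Lambda:=\sum_{j\in I}|\psi_j\rangle\langle\psi_j|,\qquad
R(E):=\sum_{j\notin I}\frac{|\psi_j\rangle\langle\psi_j|}{E-\cE_j},\qquad
T_E:=(1+R(E)H)\cP^\perp .
\]

\section{Results for a general reduced space}\label{sec:gen}

To let $\cV$ grow, we need a form of \cite[Theorem 3.1]{GS} without smallness
condition and with constants independent of $\cV$. It suffices to evaluate the
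partial inverses at the exact eigenvalues. The argument is classical, see
\cite{Sa,Kn,BO}.

\begin{proposition}[Exact form of the error]\label{prop:gen}
\textup{(i)} If $H\phi=E\phi$, then $\Lambda^\perp\phi=T_E\phi$. If $\Gamma$
projects on $|I|$ orthonormal eigenvectors $\phi_\mu$ with eigenvalues
$E_\mu\notin\{\cE_j\}_{j\notin I}$, and
$\Xi:=\sum_\mu|T_{E_\mu}\phi_\mu\rangle\langle\phi_\mu|$, then
\begin{gather*}
\Gamma-\Lambda=\Xi+\Xi^*-(\Gamma-\Lambda)^2,\qquad
\|\Gamma-\Lambda\|_2=\sqrt2\,\|\Xi\|_2,\\
\|A(\Gamma-\Lambda)\|_2\le\|A\Xi\|_2+\|A\Lambda\|\,\|\Xi\|_2 .
\end{gather*}
\textup{(ii)} Let $H$ be coercive, $\cE_j\le b$ for $j\in I$, and
$|\cE_j-E|\ge\kappa>0$ for $j\notin I$. Then for all $u\in\cQ$,
\[
\dist_\delta(u,\cV)\le\|T_Eu\|_{e,\delta}\le C\dist_1(u,\cV),
\]
where $C$ depends only on $A,H,E,b,\kappa$.
\end{proposition}

\section{Definitions and assumptions for RBM+PT}\label{sec:defPT}

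\subsection{Branches}

Let $H(\lambda)=\sum_{n=0}^M\lambda^nH^n$, where the $H^n$ are bounded Hermitian
forms on $\cQ$. A \emph{branch} consists of maps $E(\lambda)\in\C$ and
$\phi_\mu(\lambda)=\sum_n\lambda^n\phi_\mu^n\in\cQ$, $1\le\mu\le\nu$, holomorphic
near $0$. The $\phi_\mu(\lambda)$ are required to be orthonormal for real
$\lambda$, and to span the kernel of $H(\lambda)-E(\lambda)$ for $\lambda\ne0$. If
$H^0$ is coercive, each of its discrete eigenvalues splits into finitely many
branches \cite[Chapter VII]{Ka}. The order at which they separate plays no role.

\subsection{The Riemann surface}

We continue $(\lambda,E(\lambda),\Span_\mu\phi_\mu(\lambda))$ along all possible
paths and add the algebraic branch points. Precisely, an element is a germ
$(\lambda_*+w^k,E(w),\mathcal W(w))$, holomorphic at $w=0$, where
$\mathcal W(w)\subset\cQ$ has dimension $\nu$ and $k$ is minimal, taken up to
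$w\mapsto e^{2\pi i/k}w$. The elements connected to the initial one $p_0$ form a
non-compact Riemann surface $\Sigma$.

Holomorphic vector bundles on such a surface are trivial \cite[\S30]{Fo}. Hence
$\mathcal W$ has a holomorphic frame $\Phi_\mu:\Sigma\to\cQ$, and
\[
H(\lambda(p))\Phi_\mu(p)=E(p)\Phi_\mu(p),\qquad p\in\Sigma .
\]
The next lemma shows that level crossings and exceptional points do not stop the
continuation.

\begin{lemma}\label{lem:fred}
Let $\cU\subset\C^2$ be a connected open set containing $(0,E(0))$, on which
$H(\lambda)-E:\cQ\to\cQ^*$ is Fredholm and somewhere invertible. The points where
it is not invertible form an analytic curve. The normalization $\Sigma'$ of the
irreducible component containing the branch is an open subset of $\Sigma$, and
$(\lambda,E):\Sigma'\to\cU$ is proper.
\end{lemma}

\subsection{The Green function}

For a smoothly bounded domain $D\Subset\Sigma$ containing $p_0$, let $g_D$ be its
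Green function with pole $p_0$, so that $e^{-g_D}\sim c_D|\lambda|$ at $p_0$. Put
\[
g:=\sup_Dg_D\in(0,+\infty],\qquad c_\Sigma:=\inf_Dc_D .
\]
Either $g\equiv+\infty$ and $c_\Sigma=0$, or $g$ is harmonic outside $p_0$ and
$e^{-g}\sim c_\Sigma|\lambda|$ with $c_\Sigma>0$. In the second case the surface
is called hyperbolic.

\section{Main results on RBM+PT}\label{sec:main}

\subsection{Clusters of eigenmodes}

\begin{theorem}[Convergence on the whole surface]\label{thm:global}
Take a branch, and increasing finite-dimensional spaces $\cV_\ell\subset\cQ$ such
that $\phi_\mu^n\in\cV_\ell$ for all $\mu$ and all $n\le\ell$.

\textup{(i)} For every $D$ as above, every $p\in D$ and every $\ell$,
\begin{equation}\label{eq:green}
\dist_1(\Phi_\mu(p),\cV_\ell)\le e^{-(\ell+1)g_D(p)}\max_{\partial D}\|\Phi_\mu\|_e .
\end{equation}
Thus $\limsup_\ell\dist_1(\Phi_\mu(p),\cV_\ell)^{1/\ell}\le e^{-g(p)}<1$ on all of
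$\Sigma$.

\textup{(ii)} Let $\lambda=\lambda(p)$ be real, $H(\lambda)$ coercive and
$E(p)<\inf\se(H(\lambda))$. Let $\cE_j^\ell$ be the Ritz values of $H(\lambda)$ in
$\cV_\ell$. Then $I:=\{j:\lim_\ell\cE_j^\ell=E(p)\}$ is finite and non-empty, and
the corresponding projectors $\Lambda_\ell$ satisfy
\[
\limsup_\ell\|\Lambda_\ell^\perp\Phi_\mu(p)\|_e^{1/\ell}\le e^{-g(p)},\qquad
\limsup_\ell|\cE^\ell_{\min I}-E(p)|^{1/\ell}\le e^{-2g(p)} .
\]

\textup{(iii)} Let $\lambda$ be real and $H(\lambda)$ coercive. Suppose that its
$k$ lowest eigenvalues are separated from the rest of the spectrum, and that the
range of their density matrix $\Gamma$ is spanned by vectors $\Phi_\mu(p_i)$ with
$\lambda(p_i)=\lambda$. Then, with $I=\{1,\dots,k\}$,
\[
\limsup_\ell\|A(\Gamma-\Lambda_\ell)\|_2^{1/\ell}\le\max_ie^{-g(p_i)} .
\]
The $p_i$ may belong to several branches, if $\cV_\ell$ contains the coefficients
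of each.
\end{theorem}

If $H(\lambda)$ is coercive with compact resolvent for all real $\lambda$, the
branch continues along $\R$ \cite[Chapter VII]{Ka}, so (ii) applies to every
$\lambda\in\R$. It also applies to the excited states on the other sheets of
$\Sigma$, although their derivatives are not used.

\subsection{One eigenmode}

For the remaining results, $H^0$ is coercive, $E(0)$ is its lowest eigenvalue and
is simple and isolated, and $\cV_\ell=\Span(\phi^0,\dots,\phi^\ell)$. Fix
$\delta\in\{0,1\}$. The constant in \eqref{eq:GS} is
$\xi_\ell^{\rm ec}=\|T_{E(0)}\phi^{\ell+1}\|_{e,\delta}$, computed with $H^0$,
$\cV_\ell$ and $I=\{1\}$. We give a precise meaning to the conjectured rates by
setting
\[
\qe:=\limsup_\ell(\xi_\ell^{\rm ec})^{1/\ell},\qquad
\qp:=\limsup_\ell\|\phi^{\ell+1}\|_{e,\delta}^{1/\ell}.
\]

\begin{theorem}[Strict acceleration]\label{thm:acc}
We always have $\qe\le c_\Sigma$. If $A^{-1}H^nA^{-1}$ is compact for all $n\ge1$,
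then either $c_\Sigma=\qp=0$, or
\[
\qe\le c_\Sigma<\qp\qquad\text{and}\qquad
e^{-g(\lambda)}<\qp|\lambda|\quad\text{for }0<|\lambda|<1/\qp .
\]
\end{theorem}

\subsection{Lower bounds}

\begin{theorem}[Exact rate for separable interactions]\label{thm:exact}
Let $\se(H^0)=[0,\infty)$ and $H(\lambda)=H^0+\lambda YSY^*$, where
$Y:\C^r\to\cH$ is linear, $S$ is a Hermitian matrix and $YSY^*\phi^0\ne0$. Assume
that there are $\eta>0$ and $N\in\mathbb N$ such that, for all $c\in\C^r$, the
spectral measure of $H^0$ in the vector $Yc$ is at least
$\eta|c|^2\min(x,1/x)^N\,dx$ on $(0,\infty)$. Then, for all $p\in\Sigma$ outside a
countable set,
\[
\lim_{\ell\to\infty}\dist_\delta(\Phi(p),\cV_\ell)^{1/\ell}=e^{-g(p)} .
\]
\end{theorem}

Periodic operators have no essential spectrum, so one might expect them to give
convergence faster than any geometric rate. This is typically false. We work on
$\T=\R/4\mathbb Z$, and other periods follow by scaling.

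\begin{theorem}[Almost every periodic potential]\label{thm:per}
There is a centered Gaussian random function $X$, whose law has full support in
$C^\infty(\T,\R)$, with the following property. For each $V_0\in C^\infty(\T,\R)$
there is a polar set $\mathcal N\subset\R\setminus\{0\}$ such that, for all
$\theta\in\R\setminus\mathcal N$ and all $V_1,\dots,V_M\in C^\infty(\T,\R)$, the
ground state of
\[
H(\lambda)=-\partial_x^2+\theta V_0+\lambda(V_1+X)+\sum_{n=2}^M\lambda^nV_n,
\qquad\cQ=H^1(\T),
\]
almost surely satisfies $0<\qe\le c_\Sigma<\qp$. Moreover, almost surely, for all
real $\lambda$ outside a polar set, the reduced ground state $\psi_\ell$, with
$\langle\phi,\psi_\ell\rangle\ge0$, satisfies
\[
0<\limsup_\ell\|\phi(\lambda)-\psi_\ell(\lambda)\|_{e,\delta}^{1/\ell}
\le e^{-g(\lambda)}<1 .
\]
\end{theorem}

Polar sets have Hausdorff dimension zero, hence Lebesgue measure zero.

\subsection{Remarks}

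\begin{remark}[An explicit rate]
Let $M=1$, let $H^1$ be bounded, and suppose that the ground state has a gap at
least $\gamma$ for all real $\lambda$. Then $\Sigma$ contains the strip
$|\im\lambda|<\gamma/(2\|H^1\|)$, so
$e^{-g(\lambda)}\le\tanh(\pi\|H^1\||\lambda|/(2\gamma))$ on $\R$.
\end{remark}

\begin{remark}[What is not proved]
We do not know whether $\qe=c_\Sigma$ in Theorem~\ref{thm:per}, nor whether its
upper limits are limits. In a gap of the essential spectrum, \eqref{eq:green}
holds, but we do not exclude spectral pollution.
\end{remark}

\section{Comparison between RBM+PT and PT on examples}\label{sec:ex}

\subsection{The hydrogen atom}
Let $H(\lambda)=-\Delta-2(1+\lambda)/|x|$ on $\R^3$. The ground state is
proportional to $e^{-(1+\lambda)|x|}$, so $\qp=1$ and $\Sigma$ contains the
half-plane $\re\lambda>-1$. Hence $e^{-g}\le|\zeta|$, where
$\zeta:=\lambda/(2+\lambda)$. The space $\cV_\ell$ is spanned by the orthogonal
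Laguerre functions $L_n^{(2)}(2|x|)e^{-|x|}$, $n\le\ell$. Their generating
function gives
\[
\dist_0(\phi(\lambda),\cV_\ell)^2=(1-\zeta^2)^3\sum_{n>\ell}\binom{n+2}2\zeta^{2n},
\qquad\lambda>-1 .
\]
So the rate $e^{-g}=|\zeta|$ is attained for every $\lambda>-1$, and
$\qe=c_\Sigma=1/2$.

\subsection{No acceleration without compactness}
Let $Se_n=e_{n+1}$ be the shift on an orthonormal basis $(e_n)_{n\ge0}$, let
$A=1$, and let
\[
H(\lambda)=SS^*-\lambda(S+S^*)=(S-\lambda)(S^*-\lambda)-\lambda^2 .
\]
The ground state is $\sqrt{1-\lambda^2}\sum_n\lambda^ne_n$, and
$\cV_\ell=\Span(e_0,\dots,e_\ell)$. Thus $\xi_\ell^{\rm ec}=1$ and
$1\le\|\phi^{\ell+1}\|\le2$, so $\qe=\qp=1$.

\subsection{An exceptional periodic potential}
For $-\partial_x^2+2\lambda\cos x$ on $\R/2\pi\mathbb Z$, the function $\phi^n$ is
an even trigonometric polynomial with top term $2(-1)^n\phi^0\cos(nx)/n!^2$. Hence
$\cV_\ell=\Span(\cos nx)_{0\le n\le\ell}$ and $\qe=0$. So Theorem~\ref{thm:per}
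does not extend to all potentials.

\section{Proofs of Proposition~\ref{prop:gen} and Lemma~\ref{lem:fred}}\label{sec:p1}

\subsection{Proof of Proposition~\ref{prop:gen}}
The operator $\Lambda^\perp+R(E)(H-E)$ vanishes on every $\psi_j$. It is therefore
unchanged by right multiplication by $\cP^\perp$, so it equals $T_E$. This gives
$T_E\phi=\Lambda^\perp\phi$ and $\Xi=\Lambda^\perp\Gamma$. The rest of (i) follows
by expanding $(\Gamma-\Lambda)^2$, and from
$\Gamma-\Lambda=\Lambda^\perp\Gamma-\Lambda\Gamma^\perp$ and
$\|\Lambda\Gamma^\perp\|_2^2=|I|-\operatorname{Tr}\Lambda\Gamma=\|\Xi\|_2^2$.

The lower bound in (ii) holds because $T_Eu-u\in\cV$. Let $v$ be the component of
$u$ orthogonal to $\cV$ for the scalar product $H+a$. Then
$\langle\psi_j,(H-E)v\rangle=-(E+a)\langle\psi_j,v\rangle$, so
\[
T_Eu=T_Ev=v-\sum_jt_j\langle\psi_j,v\rangle\psi_j ,
\]
with $t_j=1$ for $j\in I$ and $t_j=(E+a)/(E-\cE_j)$ otherwise. The squared
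$(H+a)$-norm of the sum is at most $\|v\|^2\max_jt_j^2(\cE_j+a)$, and this maximum
is bounded in terms of $a,b,E,\kappa$. \qed

\subsection{Proof of Lemma~\ref{lem:fred}}
The index is zero on $\cU$. Locally, a Schur complement identifies the kernel,
through an injective map depending holomorphically on $(\lambda,E)$, with the
kernel of a holomorphic square matrix. By connectedness its determinant is not
identically zero, and it defines the curve.

Take the Smith normal form of this matrix in a local coordinate of $\Sigma'$. It
shows that the kernel has constant dimension, necessarily $\nu$, outside a
discrete set, and extends holomorphically across this set. So each point of
$\Sigma'$ defines an element. Distinct points correspond to distinct germs of
curves, hence to distinct elements. Finally, normalization maps are proper. \qed

\section{Proofs of Theorems~\ref{thm:global} and~\ref{thm:acc}}\label{sec:p2}

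\subsection{Proof of Theorem~\ref{thm:global}}
Let $\Pi_\ell$ be the orthogonal projector of $\cQ$ with kernel $\cV_\ell$. Near
$p_0$, $\Phi_\mu$ is a combination of the $\phi_\alpha(\lambda)$ with holomorphic
coefficients. So $\Pi_\ell\Phi_\mu$ vanishes at $p_0$ to order at least $\ell+1$,
and
\[
\log\|\Pi_\ell\Phi_\mu\|_e+(\ell+1)g_D
\]
is subharmonic on all of $D$. The maximum principle gives \eqref{eq:green}.

For (ii), write $E=E(p)$, $H=H(\lambda)$, and set $\cE_j^\ell=+\infty$ if
$j>\dim\cV_\ell$. Each $\cE_j^\ell$ is non-increasing in $\ell$ and at least the
$j$-th min-max level of $H$. Some min-max level exceeds $E$. So $I$ is finite, and
for large $\ell$ the other Ritz values stay at a fixed distance from $E$. By
Proposition~\ref{prop:gen},
\[
\|\Lambda_\ell^\perp u\|_e\le C\dist_1(u,\cV_\ell),\qquad u:=\Phi_\mu(p).
\]
This proves the first estimate and $I\ne\emptyset$. The second follows from
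\[
0\le(\cE^\ell_{\min I}-E)\|\Lambda_\ell u\|^2
\le\langle\Lambda_\ell u,(H-E)\Lambda_\ell u\rangle
=\langle\Lambda_\ell^\perp u,(H-E)\Lambda_\ell^\perp u\rangle .
\]

In (iii), part (i) gives $\dim\cV_\ell\ge k$ for large $\ell$. Monotonicity then
bounds $\cE_k^\ell$ and $\|A\Lambda_\ell\|$, and the min-max principle provides a
fixed gap $\kappa$. Proposition~\ref{prop:gen} and (i) conclude. \qed

\subsection{Proof of Theorem~\ref{thm:acc}}
Divide \eqref{eq:green} by $|\lambda|^{\ell+1}$ and let $p\to p_0$. This gives
$\dist_1(\phi^{\ell+1},\cV_\ell)\le C_Dc_D^{\ell+1}$. Proposition~\ref{prop:gen},
with $\kappa$ the gap of $H^0$, yields $\qe\le c_\Sigma$.

Assume now compactness, and let $\mathbb D_\rho$ be the disc of radius
$\rho=1/\qp$. Suppose first that $\rho<\infty$. Compact forms have relative bound
zero, so there are $a,c>0$ with
$\re\langle u,(H(\lambda)+a)u\rangle\ge c\|u\|_e^2+\|u\|^2$ on $\mathbb D_\rho$.
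Put
\[
f(\lambda):=\langle\phi(\bar\lambda),(H(\lambda)+a)^{-1}\phi(\lambda)\rangle .
\]
By the identity theorem, $\langle\phi(\bar\lambda),\phi(\lambda)\rangle=1$ and
$(H(\lambda)+a)^{-1}\phi=f\phi$ on $\mathbb D_\rho$. Hence $\phi\neq0$ and
$0<|f|\le1$. It follows that $E=1/f-a$ is holomorphic, and that $\phi$ is
holomorphic with values in $\cQ$. So $\mathbb D_\rho\subset\Sigma$. If
$\rho=\infty$, this argument applies to every disc, and $c_\Sigma=0$.

We claim that, for $\rho<\infty$, the disc has a boundary point in $\Sigma$. Let
$\Omega$ be the component of $0$ in
$\{\lambda\in\mathbb D_\rho:E(\lambda)\notin\se(H^0)\}$. There are
$\lambda_j\in\Omega$ such that $\lambda_j\to\lambda_*$, $|\lambda_*|=\rho$, and
$E(\lambda_j)$ converges in $\C\setminus\se(H^0)$. This is clear if $E$ is
constant. Otherwise, the maximum principle for $\im f$ gives
$\lambda_j\to\lambda_*\in\partial\Omega$ along which $f$ has a non-real limit. As
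$f$ is real on $\partial\Omega\cap\mathbb D_\rho$, we have $|\lambda_*|=\rho$.

By compactness of the perturbation, Lemma~\ref{lem:fred} applies with
$\cU=\C\times(\C\setminus\se(H^0))$, and $\Omega\subset\Sigma'$. By properness, a
subsequence of the $\lambda_j$ converges to a point $p_*\in\Sigma$. This proves
the claim.

If $g\equiv\infty$ we are done. Otherwise $g-\log(\rho/|\lambda|)$ is harmonic and
non-negative on $\mathbb D_\rho$. It tends to $g(p_*)>0$ along the subsequence, so
it is positive everywhere. Its value at $0$ is $\log(\qp/c_\Sigma)$. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:p3}

By Theorem~\ref{thm:global}, it suffices to prove the lower bound for $\delta=0$.

\subsection{The surface}
Put $c:=-\lambda SY^*\Phi\not\equiv0$, so that $(H^0-E)\Phi=Yc$. The function $E$
is not constant, since otherwise $\phi^0$ would remain a ground state and
$YSY^*\phi^0=0$. If $E(p)>0$, the hypothesis on the spectral measure forces
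$c(p)=0$. Since $E$ is an open map and $c$ has countably many zeros, $E$ omits
$[0,\infty)$. Let
\[
\zeta:=\frac{\sqrt{-E}-\sqrt{-E(0)}}{\sqrt{-E}+\sqrt{-E(0)}}\in\mathbb D_1 .
\]
The matrix $-SY^*(H^0-E)^{-1}Y$ is meromorphic in $\zeta\in\mathbb D_1$, and has
the eigenvector $c$ with eigenvalue $1/\lambda$. The Riemann surface
$\widehat\Sigma$ of this eigenvalue is a ramified cover of $\mathbb D_1$ with
$n\le r$ sheets. Apply Lemma~\ref{lem:fred} with
$\cU=\C\times(\C\setminus[0,\infty))$. The set $\Sigma'$ is open, and closed by
properness, so $\Sigma=\Sigma'=\widehat\Sigma\setminus\{\lambda=\infty\}$.

The eigenspace is generically a line. So there is a nowhere vanishing holomorphic
eigenvector $\hat c$ on $\widehat\Sigma$, and $c=\vartheta\hat c$ with $\vartheta$
holomorphic on $\Sigma$. On the $n$ sheets the eigenvalues are generically
distinct. Hence some $n\times n$ minor of the $n$ vectors $\hat c$ is not
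identically zero. Its square $b(\zeta)$ is holomorphic on $\mathbb D_1$. We fix
$p\in\Sigma$ at which $\vartheta\,\zeta\,b(\zeta)\ne0$, which excludes a countable
set.

\subsection{Test vectors}
Let $w:=\eta\min(x,1/x)^N$. By hypothesis, the map
$\sum_if_i(H^0)Ye_i\mapsto(f_i)$ is a contraction into $L^2(w\,dx;\C^r)$. For a
$\C^r$-valued polynomial $P$, the function $(1-\zeta^2)^{N+2}P(\zeta)$ of $E$ is
the Cauchy integral of its jump across $(0,\infty)$. There
$|1-\zeta^2|^2\le C\min(x,1/x)$, so the jump has norm at most
$C\max_{|\zeta|=1}|P|$ in $L^2(dx/w)$. By duality there is $u_P\in\cH$ with
\begin{equation}\label{eq:uP}
\|u_P\|\le C\max_{|\zeta|=1}|P|,\qquad
\langle u_P,\Phi\rangle=\vartheta\,(1-\zeta^2)^{N+2}\,P(\zeta)\cdot\hat c .
\end{equation}

Take $t<1$ close to $1$, with no ramification over $|\zeta|=t$, so that $p$ lies
in the component $D$ of $p_0$ in $\{|\zeta|<t\}\subset\widehat\Sigma$. Finite sets
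are removable, so $g_D\le g$.

There are holomorphic $f_\ell$ on $D$ with $\log|f_\ell|=-(\ell+1)g_D+O(1)$,
uniformly in $\ell$ (compare \cite{Wi}). Indeed, on a slightly larger domain,
holomorphic $1$-forms can have arbitrary periods \cite[\S28]{Fo}. So the finitely
many periods of the conjugate of $(\ell+1)g_D$ can be cancelled modulo $2\pi$ by
adding a uniformly bounded harmonic function.

Extend $f_\ell$ by zero to the other components of $\{|\zeta|<t\}$. Cramer's rule
gives uniformly bounded holomorphic $h_\ell:\mathbb D_t\to\C^r$ with
$h_\ell(\zeta)\cdot\hat c=b(\zeta)f_\ell$. Let $P$ be the Taylor polynomial of
$h_\ell$ of degree $\ell$, plus the multiple of $\zeta^{\ell+1}$ that makes
$P=h_\ell$ at $\zeta(p)$. Cauchy's estimates give
$\max_{|\zeta|=1}|P|\le Ct^{-\ell}$.

By \eqref{eq:uP}, $\langle u_P,\Phi\rangle$ vanishes at $p_0$ to order at least
$\ell+1$, so $u_P\perp\cV_\ell$. Therefore
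\[
\dist_0(\Phi(p),\cV_\ell)\ge\frac{|\langle u_P,\Phi(p)\rangle|}{\|u_P\|}
\ge C^{-1}t^\ell e^{-\ell g_D(p)}\ge C^{-1}t^\ell e^{-\ell g(p)} .
\]
Take $\ell$-th roots, let $\ell\to\infty$, and then $t\to1$. \qed

\section{Proof of Theorem~\ref{thm:per}}\label{sec:p4}

We first show that the spectral curve of a step potential is hyperbolic. We
deduce that polynomials in $(\lambda,E)$ of degree much smaller than $\ell$
reproduce all jets of order $\ell$ on this curve. A small oscillating potential
then makes these polynomials appear in the eigenfunction, and an averaging
argument concludes. Throughout, $\ell$ is large, $C$ denotes constants
independent of $\ell$, and $[\lambda^j]$ denotes a Taylor coefficient.

\subsection{The curve of a step potential}

Put $c(z):=\cos\sqrt z$, $s(z):=\sqrt z\sin\sqrt z$ and $m:=s/c$. The Neumann
eigenvalues of $-\partial_x^2+\lambda\mathbf 1_{[1,2]}$ on $[0,2]$ are the zeros of
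\[
\Delta(\lambda,E):=s(z_1)c(z_2)+c(z_1)s(z_2),\qquad z_1:=E,\quad z_2:=E-\lambda .
\]
Equivalently, $m(z_1)=-m(z_2)$ in $\C\cup\{\infty\}$. Near the origin this curve
is a graph $E_*(\lambda)=\lambda/2+O(\lambda^2)$. Let $\cC$ be the connected
component of the origin.

\begin{lemma}\label{lem:hyp}
The curve $\cC$ is smooth and hyperbolic.
\end{lemma}

\begin{proof}
Write $z=k^2$, $k=a+ib$ with $a\ge0$, and $\sigma(z):=\sin(2k)/(2k)$. With
$t=m(z)$ we have
\begin{equation}\label{eq:sigma}
m'=\frac{1+\sigma}{2\cos^2k},\qquad\frac{m}{zm'}=\frac{2\sigma}{1+\sigma},\qquad
\sigma=\frac t{k^2+t^2}=\frac12\sum_\pm\frac1{t\pm ik}.
\end{equation}
Let $\Pi$ be the preimage under $m$ of $\{\re t\ge0\}\cup\{\infty\}$. It is given
by $a\sin2a\ge b\sinh2b$. On $\Pi$ we thus have $|b|\le a$ and $\sin2a\ge0$, so
\[
|1+\sigma|\ge\frac{\re(2k+\sin2k)}{2|k|}\ge\frac a{|k|}\ge\frac1{\sqrt2}.
\]
As the poles of $m$ are simple, $m$ is locally biholomorphic at each point of
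$\Pi$. On $\cC$, either $z_1\in\Pi$ or $z_2\in\Pi$, so $\cC$ is smooth.

The set $\Pi$ is the disjoint union of the compact sets $\Pi_n$, $n\ge0$, on which
$n\pi\le a\le n\pi+\pi/2$. Each is a covering of the closed half-plane and
contains one pole, so it is mapped bijectively.

On $\Pi$ we have $|\sin2k|\le1+|\sinh2b|\le1+a/|b|$, whence
$|\sigma|\le C/(1+|b|)$. Together with \eqref{eq:sigma}, this gives
\[
1+\min_\pm|t\pm ia|\le1+|b|+1/|\sigma|\le C/|\sigma| .
\]
Hence, for $\re t\ge0$,
\begin{equation}\label{eq:sum}
\sum_{m(z)=t}|\sigma(z)|^2
\le\sum_{n\ge0}\frac C{(1+\re t+||\im t|-n\pi|)^2}\le\frac C{1+\re t}.
\end{equation}

Consider on $\cC$ the meromorphic form
\[
\omega:=\frac{m(z_1)}{z_1m'(z_1)}\frac{dz_2}{z_2}
=\frac{m(z_2)}{z_2m'(z_2)}\frac{dz_1}{z_1}.
\]
By symmetry it suffices to study it where $z_1\in\Pi$. If $|z_2|\le1$ and
$z_1\in\Pi_n$ with $n\ge1$, then \eqref{eq:sigma} gives
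$|\sigma(z_1)|\le C|z_2|/n^2$. So the only pole of $\omega$ is the origin, with
residue $1$, and these pieces contribute a finite amount to $\int|\omega|^2$. By
\eqref{eq:sum}, the region $|z_2|\ge1$ contributes at most
\[
C\int_{|k|\ge1}\frac{da\,db}{|k|^2\,(1+|\re m(k^2)|)} .
\]
This is finite. Indeed $\re m=-|b|+O(1)$ when $|b|\ge1+\log|k|$, and $|k|^{-2}$ is
integrable on the remaining region.

So $\omega$ is square integrable outside a small disc $D_0$ around the origin. For
every compactly supported smooth $f$ equal to $1$ on $D_0$, Stokes' formula gives
\[
2\pi=\Big|\int_{\cC\setminus D_0}df\wedge\omega\Big|\le C\|df\|_{L^2}.
\]
Thus $D_0$ has positive capacity, which is equivalent to hyperbolicity.
\end{proof}

\subsection{Entire functions with prescribed jets}

\begin{lemma}\label{lem:ext}
Fix $r>0$ small enough. For each holomorphic $f$ on $|\lambda|<r$ with
$|f|\le1$, there is an entire function $F$ on $\C^2$ such that
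\[
|F(\lambda,E)|\le e^{C(\ell+|\lambda|+|E|)},\qquad
F(\lambda,E_*(\lambda))=f(\lambda)+O(\lambda^{\ell+1}),
\]
with $C$ independent of $f$.
\end{lemma}

\begin{proof}
We use H\"ormander's theorem \cite[Theorem VIII.6.1]{De} in the following form. On
a non-compact Riemann surface, let $\varphi$ be smooth and subharmonic, and let
$\beta$ be a smooth $(1,1)$-form with compact support on which
$i\partial\bar\partial\varphi>0$. Then $\beta=\bar\partial v$ for a $(1,0)$-form
$v$ satisfying, with an absolute constant $C$,
\[
\int|v|^2e^{-\varphi}\le C\int\Big|\frac{\beta}{i\partial\bar\partial\varphi}\Big|^2
e^{-\varphi}\,i\partial\bar\partial\varphi .
\]
Let $g_*$ be the Green function of $\cC$ with pole at the origin. On the punctured
curve, $\varphi:=e^{-2g_*}-2(\ell+1)g_*\le1$ is subharmonic, and strictly so for
$|\lambda|\le r$. Take $\beta=\bar\partial(\chi f\,d\lambda)$, where $\chi$ is a
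fixed cutoff on this disc, equal to $1$ near $0$. The right-hand side is at most
$e^{C\ell}$.

Near the origin $v$ is holomorphic and $e^{-\varphi}$ is comparable to
$|\lambda|^{-2\ell-2}$, so $v$ vanishes to order at least $\ell+1$. Hence
$\alpha:=\chi f\,d\lambda-v$ is holomorphic on $\cC$, with
$\|\alpha\|_{L^2}\le e^{C\ell}$ and $\alpha/d\lambda=f+O(\lambda^{\ell+1})$. Define
\[
F(\lambda,E):=\sum_{p\in\cC,\ \lambda(p)=\lambda}
\frac{\Delta(\lambda,E)}{E-E(p)}\,\frac\alpha{d\lambda}(p).
\]
The first quotient is holomorphic in $(p,E)$, and bounded by
$e^{C(1+|\lambda|+|E|)}/(1+|E(p)|)$.

The zeros of $\Delta(\lambda,\cdot)$ lie within $|\lambda|$ of the Neumann
spectrum $\{(n\pi/2)^2\}_{n\ge0}$. For $n\ge C(1+|\lambda|)$, the circle
$|E|=((n+\frac12)\pi/2)^2$ therefore carries no zero and, by continuity from
$\lambda=0$, encloses $n+1$ of them. Consequently
$\sum_{\lambda(p)=\lambda}(1+|E(p)|)^{-2}\le C(1+|\lambda|)$.

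The partial sums of $F$ inside these circles are traces of holomorphic forms
under proper maps, so they are holomorphic. By Cauchy--Schwarz they converge in
$L^1$ on each disc $|\lambda-\lambda_*|<1$, locally uniformly in $E$, with norm at
most $e^{C(1+|\lambda_*|+|E|)}\|\alpha\|_{L^2}$. By the mean value inequality, $F$
is entire and satisfies the stated bound.

On the graph of $E_*$ only one term survives, and
$F=\partial_E\Delta\cdot\alpha/d\lambda$. Since $\partial_E\Delta(0,0)=2$, it
remains to apply the construction to $f/\partial_E\Delta$.
\end{proof}

\subsection{Polynomials of low degree}

\begin{lemma}\label{lem:pol}
There are polynomials $G_n=\sum G_{nab}\lambda^aE^b$, $0\le n\le\ell$, of total
degree at most $C\ell/\log\ell$ and of degree at most $C\ell/\log^2\ell$ in
$\lambda$, such that $|G_{nab}|\le e^{C\ell}$ and
\[
\big|[\lambda^j]G_n(\lambda,E_*(\lambda))-\delta_{jn}\big|\le e^{-\ell},
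\qquad0\le j\le\ell .
\]
\end{lemma}

\begin{proof}
Put $z=k^2:=E-\lambda$, $c:=c(E)$, $s:=s(E)$, $J:=zc^2+s^2$ and
$B:=\lfloor\log\ell\rfloor$. On the graph of $E_*$ we have
$J=-\lambda/2+O(\lambda^2)$ and $k\tan k=-s/c$. Hence, for integers $|h|\le B$,
\begin{equation}\label{eq:J}
J^Be^{2ihk}=(kc-is)^{B+h}(kc+is)^{B-h}.
\end{equation}
Fix a small $r\le1$ such that $|E|,|z|\le1$ and $|\lambda|/4\le|J|\le1$ on the
graph over $|\lambda|\le r$.

For $n<B$ take $G_n=\lambda^n$. For $n\ge B$, Lemma~\ref{lem:ext} applied to
$\lambda^n(4J)^{-B}$ gives, after multiplication by $4^B$, a function
$F=\sum_jF_j(E)z^j$ with $J^BF=\lambda^n+O(\lambda^{\ell+1})$ on the graph. By
Cauchy's estimates,
\[
|F_j(E)|\le e^{C_0(\ell+|E|)}C_0^j/j! .
\]
It suffices to approximate $J^BF$ within $(r/e)^\ell$ on the graph over
$|\lambda|\le r$. Let $d:=\lceil C_1\ell/\log\ell\rceil$, where $C_1$ is large in
terms of $C_0$ and $r$. Dropping the terms $j>d$ costs at most
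$e^{(C_0-C_1/2)\ell}$.

Next we trade powers of $z$ for exponentials. Let $N:=\lceil2d/B\rceil$,
$L:=2BN\in[4d,5d]$, and
\[
Q(\zeta):=\prod_{h=1}^B(\zeta^2+4h^2)^N .
\]
Its coefficients are non-negative, with sum at most $(3B)^L$. For $j\le d$ write
$Q=\zeta^{2j+1}Q_1+Q_0$ with $\deg Q_0\le2j$. Then
\[
k^{2j}=\frac{(2j)!}{2\pi i}\oint_{|\zeta|=L}e^{k\zeta}
\Big(\frac{Q_1}Q+\frac{Q_0}{\zeta^{2j+1}Q}\Big)d\zeta .
\]
On this circle $|Q|\ge(L/2)^L$. So for $|k|\le1$ the second term contributes at
most $(2d)!\,(6eB/L)^L\le e^{-C_1\ell}$.

By the residue theorem, the first term is a combination of the $k^ue^{2ihk}$ with
$0\le u<N$ and $0<|h|\le B$. Since $|Q|\ge1$ on the circles $|\zeta-2ih|=1$, its
coefficients are at most $(2d)!\,(3B)^L(2B+1)^L\le e^{C\ell}$. As $k^{2j}$ is even,
we may keep only the even part in $k$.

Multiply by $J^BF_j$, use \eqref{eq:J} for both signs of $k$, and sum over
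$j\le d$. This approximates $J^BF$ within $\frac12(r/e)^\ell$ by a polynomial in
$z$ of degree at most $N+B$. Its coefficients are entire in $E$ and bounded by
$e^{C(\ell+B|E|)}$. Truncating their Taylor series at degree $C_2\ell/\log\ell$
costs at most $e^{(C-C_2/2)\ell}$, which is less than $\frac12(r/e)^\ell$ for
$C_2$ large. Substituting $z=E-\lambda$ gives $G_n$.
\end{proof}

\subsection{Smooth potentials with large Gram determinants}

A real periodic potential has a simple positive ground state. Normalized to have
mean $1$, it extends to a holomorphic function $\Phi$ of the potential on a
neighborhood of $C(\T,\R)$ in $C(\T,\C)$. Let $\Phi^n$ be its coefficients along
$\theta V_0+\lambda V+\sum_{n\ge2}\lambda^nV_n$, and set
\[
\cD_\ell(V):=\Phi^0\wedge\dots\wedge\Phi^\ell\in{\textstyle\bigwedge^{\ell+1}}L^2(\T),
\qquad n_\ell:=\ell(\ell+1)/2 .
\]
Multiplying $\Phi$ by a scalar series equal to $1$ at $\lambda=0$ does not change
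$\cD_\ell$. The map $\cD_\ell$ is a polynomial in $V$ of degree at most $n_\ell$.
Its homogeneous part of degree $n_\ell$, denoted by $\cD_\ell^\theta$, is the same
wedge product with $V_2=\dots=V_M=0$. By Cauchy's estimates,
\begin{equation}\label{eq:up}
\|\cD_\ell(V)\|+\|\cD_\ell^\theta(V)\|\le\big(C(1+\|V\|_\infty)\big)^{n_\ell},
\end{equation}
locally uniformly for $\theta$ in a complex neighborhood of $\R$.

\begin{lemma}\label{lem:real}
There is a bounded sequence $(U_\ell)$ in $C^\infty(\T,\R)$ such that, for
$\theta=0$, $\|\cD^0_\ell(U_\ell)\|\ge e^{-C\ell^2}$.
\end{lemma}

\begin{proof}
Let $d=\lceil C\ell/\log\ell\rceil$ bound the degrees in Lemma~\ref{lem:pol}. Put
\[
K:=4\pi(2d+1),\qquad\varepsilon:=e^{-\log^2\ell},\qquad w(y):=2\chi(y)\cos Ky,
\]
where $\chi\in C_c^\infty((-1,1),[0,1])$ is fixed, even, and equal to $1$ on
$[0,\frac12]$. Let $u(y;\alpha,\beta)$ solve $u''=(\alpha w-\beta)u$ with $u(0)=1$
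and $u'(0)=0$.

\emph{Step 1: reading monomials.} We construct, for $a+b\le d$, functionals
$L_{ab}$ on $L^2(0,\frac12)$ of norm at most $e^{C\ell}$ such that
\begin{equation}\label{eq:L}
L_{ab}\,u(\cdot\,;\alpha,\beta)=\alpha^a\beta^b+\text{terms of total degree}>a+b .
\end{equation}
Give $y^je^{iaKy}$ the weight $|a|+\lceil j/2\rceil$. Multiplying by $1$ or
$e^{\pm iKy}$ and integrating twice raises the weight by at most one. So on
$[0,\frac12]$, as a formal series in $(\alpha,\beta)$,
\[
u=\sum_{a\in\mathbb Z,\,j\ge0}c_{a,j}(\alpha,\beta)\,\frac{y^j}{j!}\,e^{iaKy},
\]
where $c_{a,j}$ has order at least $|a|+\lceil j/2\rceil$. The equation reads
\[
-a^2K^2c_{a,j}+2iaKc_{a,j+1}+c_{a,j+2}=\alpha(c_{a-1,j}+c_{a+1,j})-\beta c_{a,j}.
\]
Up to terms of higher order, it gives $c_{0,2b}=(-\beta)^b$, and then for $a\ge1$,
\[
c_{a,2b}=-\frac{\alpha\,c_{a-1,2b}}{a^2K^2}=\frac{(-\alpha)^a(-\beta)^b}{a!^2K^{2a}} .
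\]
The terms of $u$ of total degree at most $d$ have the form
$f=\sum_{|a|\le d}p_a(y)e^{iaKy}$ with $\deg p_a\le2d$. For $t\in[0,2\pi)$, the
polynomial $\sum_ap_a(y)e^{iat}$ agrees with $f$ at the points
$(t+2\pi n)/K\in[0,\frac12]$, $0\le n\le2d$. The Lagrange polynomials of these
nodes have coefficients at most
\[
\frac{(3/2)^{2d}(4d+2)^{2d}}{n!\,(2d-n)!}\le C^d .
\]
Integrating against $e^{-iat}dt/2\pi$ expresses each coefficient of $p_a$ as the
integral of $f$ against a function bounded by $C^d$. Let $L_{ab}$ be this
functional for the coefficient of $y^{2b}$, multiplied by
$(-1)^{a+b}(2b)!\,a!^2K^{2a}$. It satisfies \eqref{eq:L}, and its norm is at most
$(Cd)^{4d}\le e^{C\ell}$.

\emph{Step 2: an analytic deformation of the step.} Fix a smooth $S:\R\to[0,1]$,
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\tau\le\frac12$,
extend
\[
W_\tau(x):=\varepsilon w(x/\tau)+S((x-1)/\tau),\qquad0\le x\le2,
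\]
to a smooth even function on $\T$. Let $\varphi$ solve
$\varphi''=(\lambda W_\tau-E)\varphi$ with $\varphi(0)=1$ and $\varphi'(0)=0$, and
put $\Delta_\tau(\lambda,E):=-\varphi'(2)$.

The transfer matrix over $[0,2]$ is the product of the time-one flows of
\[
Y'=h\begin{pmatrix}0&1\\ \lambda v-E&0\end{pmatrix}Y,\qquad
(h,v)=(\tau,\varepsilon w),\ (1-\tau,0),\ (\tau,S),\ (1-\tau,1).
\]
Hence $\Delta_\tau$ extends to an entire function of $(\tau,\lambda,E)$, locally
bounded uniformly in $\ell$, and $\Delta_0=\Delta$. The function
$\Delta(0,E)=\sqrt E\sin2\sqrt E$ has a single zero in $|E|\le1$. By Rouch\'e's
theorem there are $\tau_0,r_0\in(0,\frac14]$, independent of $\ell$, such that
$\Delta_\tau(\lambda,\cdot)$ has a single zero $E_\tau(\lambda)$ in the unit disc
for $|\tau|\le2\tau_0$ and $|\lambda|\le r_0$. It is holomorphic in
$(\tau,\lambda)$, and $E_0=E_*$. For $\tau>0$ it is the ground state branch of
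$-\partial_x^2+\lambda W_\tau$.

\emph{Step 3: from $\tau=0$ to a positive $\tau$.} Define
\[
h_n(\tau,\lambda):=\sum_{a,b}G_{nab}\,\varepsilon^{-a}\tau^{-2(a+b)}\,
L_{ab}\,u\big(\cdot\,;\varepsilon\tau^2\lambda,\tau^2E_\tau(\lambda)\big).
\]
By \eqref{eq:L} the singularity at $\tau=0$ is removable, and
$h_n(0,\lambda)=G_n(\lambda,E_*(\lambda))$. Since $a\le C\ell/\log^2\ell$, we have
$\varepsilon^{-a}\le e^{C\ell}$. Thus $|h_n|\le e^{C\ell}$ for $|\tau|=2\tau_0$,
hence also inside. The holomorphic function
\[
\Theta(\tau):=\det\big([\lambda^j]h_n(\tau,\lambda)\big)_{0\le j,n\le\ell}
\]
therefore satisfies $|\Theta|\le e^{C\ell^2}$ and $|\Theta(0)|\ge\frac12$. The
segment $[\tau_0/2,\tau_0]$ has a fixed positive harmonic measure, seen from $0$
in the slit disc. By the two-constants theorem, it contains a point $\tau_\ell$
with $|\Theta(\tau_\ell)|\ge e^{-C\ell^2}$.

Set $U_\ell:=W_{\tau_\ell}$. This sequence is bounded in $C^\infty$, because
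$\varepsilon K^j\to0$ for each $j$. For $\tau=\tau_\ell$ and $0\le x\le\tau$, the
eigenfunction is $\varphi(x)=u(x/\tau;\varepsilon\tau^2\lambda,\tau^2E_\tau)$. So
$h_n(\tau_\ell,\lambda)=\langle f_n,\varphi\rangle$ for some $f_n$ independent of
$\lambda$, with $\|f_n\|_{L^2}\le e^{C\ell}$. The inequality
$|\Theta(\tau_\ell)|\le\|\cD^0_\ell(U_\ell)\|\prod_n\|f_n\|$ concludes the proof.
\end{proof}

\subsection{Conclusion}

We use twice the following consequence of the Brelot--Cartan theorem
\cite[Sections 3.4 and 3.5]{Ra}.
\begin{itemize}
\item[$(*)$] Let $v_\ell$ be subharmonic and locally uniformly bounded above on a
plane domain. If $\limsup v_\ell>-\infty$ at one point, then this holds outside a
polar set.
\end{itemize}
By \eqref{eq:up} and Lemma~\ref{lem:real}, $(*)$ applies to
$\theta\mapsto n_\ell^{-1}\log\|\cD_\ell^\theta(U_\ell)\|$. This defines
$\mathcal N$. Fix a real $\theta\notin\mathcal N$, and a subsequence along which
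$\|\cD_\ell^\theta(U_\ell)\|\ge e^{-Cn_\ell}$.

Let $(e_k)_{k\ge1}$ be the real trigonometric orthonormal basis, ordered by
frequency, and let $\gamma_k$ be independent standard Gaussian variables. Put
\[
\sigma_k:=e^{-k}+k\sup_\ell|\langle e_k,U_\ell\rangle|,\qquad
X:=\sum_k\sigma_k\gamma_ke_k .
\]
The $\sigma_k$ are positive and decay faster than any power. So $X$ is smooth, and
its law has full support.

Let $X'$ be an independent copy and $Z:=(X-iX')/2$. For $|\zeta|=1$, the function
$\zeta^{-1}Z+\zeta\overline Z$ has the law of $X$. The polynomial
$\zeta^{n_\ell}\cD_\ell(V_1+\zeta^{-1}Z+\zeta\overline Z)$ equals
$\cD_\ell^\theta(Z)$ at $\zeta=0$. The logarithm of its norm is subharmonic, so
\[
\mathbb E\log\|\cD_\ell(V_1+X)\|\ge\mathbb E\log\|\cD_\ell^\theta(Z)\| .
\]
Since $\sum_k\langle e_k,U_\ell\rangle^2/\sigma_k^2\le2$, we can write
$Z=\gamma U_\ell+Z'$, where $\gamma$ and $Z'$ are independent circular complex
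Gaussians and $\mathbb E|\gamma|^2\ge\frac14$. Averaging over the rotations
$Z'\mapsto e^{it}Z'$, subharmonicity and homogeneity give
\[
\mathbb E\log\|\cD_\ell^\theta(Z)\|
\ge n_\ell\,\mathbb E\log|\gamma|+\log\|\cD_\ell^\theta(U_\ell)\|\ge-Cn_\ell
\]
along the subsequence. By \eqref{eq:up} and Fatou's lemma, almost surely
\begin{equation}\label{eq:as}
\limsup_\ell\|\cD_\ell(V_1+X)\|^{1/n_\ell}>0 .
\end{equation}

We have
$\|\cD_\ell\|=\|\Phi^0\|^{\ell+1}\prod_{j=1}^\ell\dist_0(\phi^j,\cV_{j-1})$. So
\eqref{eq:as} implies $\limsup_\ell\dist_0(\phi^{\ell+1},\cV_\ell)^{1/\ell}>0$, and
$\qe>0$ by Proposition~\ref{prop:gen}. Theorem~\ref{thm:acc} then gives
$\qe\le c_\Sigma<\qp$.

Finally, $\phi$ is holomorphic on a connected neighborhood of $\R$. Let $\cP_\ell$
project on $\cV_\ell$, and apply $(*)$ to
$(\ell+1)^{-1}\log\|\lambda^{-\ell-1}\cP_\ell^\perp\phi(\lambda)\|$, whose upper
limit at $0$ is finite. Since $\psi_\ell\in\cV_\ell$, this gives the lower bound at
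fixed $\lambda$. The upper bound follows from Theorem~\ref{thm:global}(ii), where
$I=\{1\}$, and from
$\phi-\psi_\ell=\Lambda_\ell^\perp\phi-(1-\|\Lambda_\ell\phi\|)\psi_\ell$. \qed

\end{document}
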